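\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Strict comparison and selflessness from two wandering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that $C^*_r(G)$ has strict comparison and is selfless whenever $G$ is a countable acylindrically hyperbolic group with trivial finite radical. This is the theorem of Amrutam, Gao, Kunnawalkam Elayavalli and Patchell, in the form without rapid decay due to Ozawa. Starting from the definition of acylindricity, we cover $G$ by two wandering sets. Strict comparison then follows from the triangle inequality in $\ell^2(G)$, and selflessness from an identity between three Schur complements.
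\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strict comparison}
In a II$_1$ factor, the trace decides which of two projections is the smaller. Blackadar \cite{Bl} proposed a $C^*$-algebraic version of this principle, with positive elements in place of projections. Let $A$ be a unital $C^*$-algebra with a faithful tracial state $\tau$. For $a,b\in(A\otimes\bK)_+$, write $a\precsim b$ if $a$ is a norm limit of elements $v^*bv$, and put $d_\tau(a)=\lim_k\tau(a^{1/k})$. We say that $A$ has \emph{strict comparison} if
\[
d_\tau(a)<d_\tau(b)\quad\Longrightarrow\quad a\precsim b .
\]
Since $\tau$ is itself a quasitrace, this implies the version in which the inequality is assumed for all quasitraces. Exactness will play no role.

Robert \cite[Definition 2.1]{Ro25} calls $(A,\tau)$ \emph{selfless} if $A\ne\bC$ and the reduced free product $(A,\tau)*(A,\tau)$ has a trace-preserving embedding into a norm ultrapower $A^\cU$ which is the diagonal embedding on the first factor. He showed that selflessness implies strict comparison, simplicity, uniqueness of the trace and stable rank one \cite[Theorem 3.1]{Ro25}.

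\subsection{Context and main results}
Strict comparison for $C^*_r(\bF_\infty)$ is due to R{\o}rdam, building on work with Dykema (see \cite{DR} and \cite[Proposition 6.3.2]{Ro12}). The finite rank case stayed open until Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP} proved the following.

\begin{introthm}\label{main1}
For $n\ge2$, the algebra $C^*_r(\bF_n)$ has strict comparison and is selfless.
\end{introthm}

Their main theorem is the next statement for finitely generated groups with rapid decay. These two hypotheses were removed by Ozawa \cite{Oz}; see also Yang \cite{Ya}.

\begin{introthm}\label{main2}
Let $G$ be a countable acylindrically hyperbolic group with no nontrivial finite normal subgroup. Then $C^*_r(G)$ has strict comparison and is selfless.
\end{introthm}

The purpose of this note is to prove these theorems by elementary means. We first recall what the existing arguments require; a recent survey is \cite{KE}.

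The proof in \cite{AGKP} combines rapid decay with hyperbolically embedded subgroups and a quantitative admissible path lemma. Ozawa's shorter proof starts from the boundary dynamics of Abbott and Dahmani \cite{AD} and verifies a Powers-type property, $\mathrm P_{\mathrm{PHP}}$. From this he builds an isometry in $\bB(\ell^2G)^\cU$, and the uniqueness theorem for Toeplitz--Pimsner algebras yields a reduced free product. Klisse and Pagliero \cite{KP} replace the isometry by two complementary projections. They invoke instead a universal property proved by Hasegawa \cite{Ha} in his study of Cuntz--Pimsner algebras of Bass--Serre trees. In all of these approaches strict comparison comes last, through Robert's theorem and hence through the free probability behind the case of $\bF_\infty$.

None of these results is used below. Apart from basic facts on Cuntz comparison and II$_1$ factors, we quote only Kaplansky's density theorem, Arveson's extension theorem with multiplicative domains, and B.~H.~Neumann's lemma on cosets.

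\subsection{Comments to the reader}
The proof has three short steps, and the last two are independent of each other.

First, we cut $G$ into two half-spaces along the bisector of a long geodesic. A counting argument shows that a translate of each half is moved off itself by every element of a prescribed finite set. This needs no loxodromic elements and no quasi-geodesics. The resulting covering property belongs to the tradition of Powers \cite{Po}. It is a weak form of the $2$-paradoxical towers of Gardella, Geffen, Kranz and Naryshkin \cite{GGKN}.

Second, we prove strict comparison directly. As in R{\o}rdam's argument, the point is to put two subspaces at a positive angle. There, the angle comes from the description of two free projections in \cite{ABH}. Here it is read off from the two half-spaces, with no freeness and no ultrapower.

Third, we verify the definition of selflessness using Proposition \ref{pingpong}. The statement of that proposition is a special case of \cite[Corollary 4.2.7]{Ha}, and its application to selflessness is due to Klisse and Pagliero \cite[Theorem B]{KP}, whose work is the closest to ours. What we add is a proof in a few lines. It combines Pisier's linearization trick \cite{Pi} with Lemma \ref{schur}. That lemma is a form of the subordination identity of Biane and Voiculescu \cite{Bi,Vo}, and is closely related to Lehner's norm formula \cite{Le}.

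\subsection*{Concerning the organization}
The three steps occupy Subsections \ref{sec:geometry}, \ref{sec:comparison} and \ref{sec:selfless}. For Theorem \ref{main1}, the first step can be replaced by Proposition \ref{free}. Appendix \ref{app} reproves the known fact that the groups in Theorem \ref{main2} have infinite conjugacy classes.

\section{Notation}

Groups are countable and discrete, with identity $e$. A group is \emph{ICC} if it is nontrivial and each element other than $e$ has infinitely many conjugates. The left regular representation $\lambda$ generates the $C^*$-algebra $C^*_r(G)$ and the von Neumann algebra $L(G)$. Both carry the faithful trace $\tau=\langle\,\cdot\,\delta_e,\delta_e\rangle$, and $L(G)$ is a II$_1$ factor when $G$ is ICC. The reduced free product of $C^*_r(G_1)$ and $C^*_r(G_2)$ is $C^*_r(G_1*G_2)$.

Linear maps are applied to matrices entrywise. An operator $p$ is identified with $1_n\otimes p$, so that it commutes with the scalar matrices $M_n$. We write $E=\id\otimes\tau\colon M_n(L(G))\to M_n$, and $\tr$ for the normalized trace of $M_n(L(G))$. For a projection $p$ we put $p^\perp=1-p$.

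We use the following basic facts on Cuntz comparison (see \cite{GP}). The relation $\precsim$ is transitive, and $0\le a\le b$ implies $a\precsim b$. Positive powers and positive multiples of $a$ are equivalent to $a$. The set $\{a:a\precsim b\}$ is norm closed. The function $d_\tau$ is lower semicontinuous and monotone for $\precsim$.

In a metric space $X$, let $(x|y)_w=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$. A \emph{hyperbolic space} is a geodesic space in which, for some $\delta\ge0$, all points satisfy
\begin{equation}\label{hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta .
\end{equation}
Written out in distances, this is the four-point condition
\begin{equation}\label{four}
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(x,w)+d(y,z)\}+2\delta .
\end{equation}
An isometric action of $G$ on $X$ is \emph{acylindrical} if for each $\ee>0$ there are $R,N\in\bN$ with the following property: whenever $d(x,x')\ge R$, at most $N$ elements of $G$ move both $x$ and $x'$ by at most $\ee$. The group is \emph{acylindrically hyperbolic} if it acts acylindrically on a hyperbolic space so that an orbit has at least three limit points in the Gromov boundary \cite{Os}.

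\section{Proof of main results}

\subsection{A covering property for groups}

\begin{defn}
Let $F\subset G$. A set $D\subset G$ is \emph{$F$-wandering} if $fD\cap D=\emptyset$ for all $f\in F$. We say that $G$ has \emph{property} (W) if for every finite $F\subset G\setminus\{e\}$ there are $F$-wandering sets $D,D'$ and an element $s\in G$ such that $G=D\cup sD'$.
\end{defn}

\begin{prop}\label{free}
For $n\ge2$, the group $\bF_n$ has property \textup{(W)}.
\end{prop}

\begin{proof}
Let $a,b$ be two of the free generators, and let $N$ bound the lengths of the words in $F$. Let $D_\pm$ be the set of reduced words that begin with $a^Nb^{\pm1}$. Then $a^Nba^{-N}D_-$ is the complement of $D_+$. Suppose that $|f|\le N$ and that $w$ and $fw$ both lie in $D_\pm$. The letters of $f$ that cancel in $fw$ all equal $a^{-1}$. Those that survive are among the first $N$ letters of $fw$, and so equal $a$. Thus $f$ is a power of $a$, and comparing the initial powers of $a$ in $w$ and $fw$ gives $f=e$. Hence $D_+$ and $D_-$ are $F$-wandering.
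\end{proof}

\subsection{A general family of examples}\label{sec:geometry}

An isometry that fails to move a distant half-space off itself must nearly fix a long segment.

\begin{lem}\label{halfspace}
Let $o,y,p$ be points of a hyperbolic space, and put $H=\{q:d(q,y)\le d(q,o)\}$. Let $g$ be an isometry with $gH\cap H\ne\emptyset$. If $x$ lies on a geodesic $[o,y]$ and
\[
d(o,p)+2\delta<d(o,x)<\tfrac12d(o,y)-2\delta,
\]
then $d(x,gx)\le d(p,gp)+6\delta$.
\end{lem}

\begin{proof}
For any $q\in H$, the triangle inequality gives
\[
(o|p)_x\ge d(o,x)-d(o,p)>2\delta,\qquad (q|y)_x\ge\tfrac12d(o,y)-d(o,x)>2\delta .
\]
Applying \eqref{hyp} twice, we have $0=(o|y)_x\ge\min\{(o|p)_x,(p|q)_x,(q|y)_x\}-2\delta$. Therefore $(p|q)_x\le2\delta$, that is,
\[
d(x,p)+d(x,q)\le d(p,q)+4\delta\qquad(q\in H).
\]
Now choose $q\in H$ with $gq\in H$, and put $L=d(p,gp)$. The last inequality, for $q$ and for $gq$, gives
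\begin{align*}
d(x,gp)+d(gx,gq)&\le L+d(x,p)+d(x,q)\le d(p,q)+L+4\delta,\\
d(x,gq)+d(gx,gp)&\le d(p,gq)+4\delta\le d(p,q)+L+4\delta .
\end{align*}
By \eqref{four}, $d(x,gx)+d(gp,gq)\le d(p,q)+L+6\delta$. Since $d(gp,gq)=d(p,q)$, we are done.
\end{proof}

\begin{thm}\label{geometry}
If an ICC group $G$ acts acylindrically on a hyperbolic space with unbounded orbits, then $G$ has property \textup{(W)}.
\end{thm}

\begin{proof}
Fix a point $o$ and a finite nonempty set $F\subset G\setminus\{e\}$. Choose $\ee>\max_{f\in F}d(o,fo)+6\delta$, and let $R,N$ be the corresponding acylindricity constants.

The centralizers $C_G(f)$, $f\in F$, have infinite index. Neumann's lemma \cite{Ne} says that no group is a finite union of cosets of subgroups of infinite index. So we can choose $k_0,\dots,k_{N|F|}\in G$ successively, with $k_j\notin k_iC_G(f)$ for all $i<j$ and $f\in F$. For each $f\in F$, the conjugates $k_jfk_j^{-1}$ are then pairwise distinct. Put $\rho=\max_jd(o,k_jo)$, choose $t\in G$ with $d(o,to)>2(\rho+R+4\delta)$, and set
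\[
D_t=\{h\in G: d(ho,to)\le d(ho,o)\}.
\]

We claim that some $k_j^{-1}D_t$ is $F$-wandering. Pick $x,x'\in[o,to]$ with $d(x,x')=R$, whose distances from $o$ lie strictly between $\rho+2\delta$ and $\frac12d(o,to)-2\delta$. Suppose that $k_j^{-1}D_t$ meets its translate by $f\in F$. Then $g=k_jfk_j^{-1}$ satisfies $gD_t\cap D_t\ne\emptyset$. Apply Lemma \ref{halfspace} with $y=to$ and $p=k_jo$. Since $d(p,gp)=d(o,fo)$, it shows that $g$ moves $x$ and $x'$ by at most $\ee$. By acylindricity, each $f$ therefore rules out at most $N$ indices $j$. There are $N|F|+1$ indices, so the claim follows.

The same argument for $t^{-1}$ shows that some $k_i^{-1}D_{t^{-1}}$ is $F$-wandering. Finally, $tD_{t^{-1}}$ is the opposite half-space $\{h:d(ho,o)\le d(ho,to)\}$, so $G=D_t\cup tD_{t^{-1}}$. Thus $D=k_j^{-1}D_t$, $D'=k_i^{-1}D_{t^{-1}}$ and $s=k_j^{-1}tk_i$ are as required.
\end{proof}

\subsection{Proving strict comparison for $C^*_r(G)$}\label{sec:comparison}

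Property (W) is used only through the following lemma.

\begin{lem}\label{projections}
If $G$ has property \textup{(W)}, then there are projections $p_m\in\bB(\ell^2G)$ and unitaries $u_m=\lambda(s_m)$ such that, for all $n$ and all $x\in M_n(C^*_r(G))$,
\[
\|p_mxp_m-E(x)p_m\|\to0,\qquad \|p_m^\perp u_mxu_m^*p_m^\perp-E(x)p_m^\perp\|\to0 .
\]
\end{lem}

\begin{proof}
Let the finite sets $F_m$ increase to $G\setminus\{e\}$, and write $G=D_m\cup s_mD_m'$ with $D_m,D_m'$ both $F_m$-wandering. Let $p_m$ be the projection onto $\ell^2(D_m)$. The complement of $D_m$ lies in $s_mD_m'$, so it is $s_mF_ms_m^{-1}$-wandering. Hence both expressions vanish for large $m$ when the entries of $x$ lie in $\bC G$. Both are at most $2\|x\|$, so the general case follows by density.
\end{proof}

To handle matrices, we also need to make $E(x)$ nearly scalar.

\begin{lem}\label{flat}
Let $G$ be ICC, let $x\in M_n(C^*_r(G))$ be self-adjoint, and let $\eta>0$. There is a unitary $v\in M_n(C^*_r(G))$ with $\|E(vxv^*)-\tr(x)1\|<\eta$.
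\end{lem}

\begin{proof}
In the II$_1$ factor $M=M_n(L(G))$, choose a self-adjoint element $x_0=\sum_jc_jq_j$ with $\|x-x_0\|<\eta/2$, where the $q_j$ are finitely many projections with sum $1$. Choose projections $r_j\in L(G)$ with sum $1$ and $\tau(r_j)=\tr(q_j)$. Some unitary $w\in M$ conjugates each $q_j$ to $1_n\otimes r_j$. Then $E(wx_0w^*)=\tr(x_0)1$, and so $\|E(wxw^*)-\tr(x)1\|<\eta$. By Kaplansky's density theorem for unitaries \cite[Theorem II.4.11]{Ta}, $w$ is a strong-$*$ limit of unitaries $v\in M_n(C^*_r(G))$. Along such a net, $E(vxv^*)\to E(wxw^*)$ in $M_n$.
\end{proof}

\begin{thm}\label{comparison}
If $G$ is ICC and has property \textup{(W)}, then $A=C^*_r(G)$ has strict comparison.
\end{thm}

\begin{proof}
First let $a,b\in M_n(A)$ be positive contractions with $d_\tau(a)<d_\tau(b)$. Choose $\alpha,\beta$ with
\[
d_\tau(a)/n<\alpha<\beta<d_\tau(b)/n .
\]
It suffices to show that $c=(a-\ee)_+\precsim b$ for each $\ee>0$. Put $x=\min\{a/\ee,1\}$, so that $xc=c$ and $\tr(x)<\alpha$. Put $y=b^{1/k}$, with $k$ so large that $\tr(y)>\beta$. After conjugating $a$ and $b$ by unitaries given by Lemma \ref{flat}, we may assume that $\|E(x)\|<\alpha$ and $\|E(1-y)\|<1-\beta$. Take $p=p_m$ and $z=u_myu_m^*$ from Lemma \ref{projections}, with $m$ large. As $x$ and $1-z$ are positive contractions,
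\[
\|px\|^2\le\|pxp\|\le\alpha,\qquad \|p^\perp(1-z)\|^2\le\|p^\perp(1-z)p^\perp\|\le1-\beta .
\]
Let $\xi\in\ell^2(G)^n$ be a unit vector in the range of $c$. Then $x\xi=\xi$, so $\|p\xi\|^2\le\alpha$ and $\|p^\perp\xi\|^2\ge1-\alpha$. Consequently
\[
\|z\xi\|\ge\|p^\perp\xi\|-\|p^\perp(1-z)\xi\|\ge\sqrt{1-\alpha}-\sqrt{1-\beta}=:\kappa>0 .
\]
This says that $\kappa^2c^2\le cz^2c$ in $M_n(A)$. Therefore $c\precsim cz^2c\precsim z^2\precsim b$.

Now let $a,b\in(A\otimes\bK)_+$ satisfy $d_\tau(a)<d_\tau(b)$, and let $a_n,b_n$ be their compressions to $M_n(A)$. Then $a_n\to a$ and $b_n\to b$ in norm. By lower semicontinuity, $d_\tau(a_n)\le d_\tau(a)<d_\tau(b_n)$ for large $n$. The first part gives $a_n\precsim b_n\precsim b$, and hence $a\precsim b$.
\end{proof}

\subsection{Proving selflessness}\label{sec:selfless}

Let $\Gamma=G_1*G_2$ and $G_0=\{e\}$. For $i=0,1,2$, put $A_i=C^*_r(G_i)\subset C^*_r(\Gamma)$, and let $E_i\colon C^*_r(\Gamma)\to A_i$ be the conditional expectation given by compression to $\ell^2(G_i)$. In particular $E_0=\tau$.

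\begin{lem}\label{schur}
Let $T\in M_n(A_1+A_2)$ be positive and invertible, and put $R_i=E_i(T^{-1})$. Then
\[
T=R_1^{-1}+R_2^{-1}-R_0^{-1}.
\]
\end{lem}

\begin{proof}
Regard $T$ as a $\Gamma\times\Gamma$ matrix with entries in $M_n$, and write $T_{S,S'}$ for its blocks. Its diagonal blocks are positive and invertible, as are the $R_i$. For $S=G_i$, Schur's formula for a corner of an inverse reads
\begin{equation}\label{eq:schur}
R_i^{-1}=E_i(T)-T_{S,S^c}\,(T_{S^c,S^c})^{-1}\,T_{S^c,S}.
\end{equation}
For $i=1,2$, let $W_i$ be the set of nonempty reduced words whose last letter lies in $G_i$, and put
\[
\sigma_i=T_{\{e\},W_i}\,(T_{W_i,W_i})^{-1}\,T_{W_i,\{e\}}\in M_n .
\]
The entry $T_{\gamma,\gamma'}$ depends only on $\gamma'\gamma^{-1}$, and vanishes unless $\gamma'\gamma^{-1}\in G_1\cup G_2$. Also $(G_1\cup G_2)W_i\subset W_i\cup\{e\}$. So for each $g\in\Gamma$, the only point outside $W_ig$ that can be joined to $W_ig$ by a nonzero entry of $T$ is $g$. Now
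\[
\Gamma\setminus G_1=\bigsqcup_{g\in G_1}W_2g,\qquad
\Gamma\setminus G_2=\bigsqcup_{g\in G_2}W_1g,\qquad
\Gamma\setminus G_0=W_1\sqcup W_2 .
\]
In each of the three cases $T_{S^c,S^c}$ is block diagonal for the displayed partition. By right invariance, a block $W_jg$ contributes $\sigma_j$ to the $(g,g)$ entry of the last term of \eqref{eq:schur}, and nothing elsewhere. Thus
\[
R_1^{-1}=E_1(T)-\sigma_2,\qquad R_2^{-1}=E_2(T)-\sigma_1,\qquad R_0^{-1}=E_0(T)-\sigma_1-\sigma_2 .
\]
Since $T=E_1(T)+E_2(T)-E_0(T)$, the lemma follows.
\end{proof}

\begin{prop}\label{pingpong}
For $i=1,2$, let $\pi_i\colon A_i\to\bB(\cH)$ be a unital $*$-homomorphism and $P_i\in\bB(\cH)$ a projection. Suppose that $P_1+P_2=1$ and
\[
P_i\pi_i(a)P_i=\tau(a)P_i\qquad(a\in A_i,\ i=1,2).
\]
Then $\pi_1$ and $\pi_2$ extend to a $*$-homomorphism $\theta\colon C^*_r(G_1*G_2)\to\bB(\cH)$.
\end{prop}

\begin{proof}
As $A_1\cap A_2=\bC1$, the formula $\theta(a_1+a_2)=\pi_1(a_1)+\pi_2(a_2)$ defines a unital linear map on the operator system $A_1+A_2$. Let $T$ and $R_i$ be as in Lemma \ref{schur}. For $i=1,2$ we have $P_i\pi_i(R_i)P_i=R_0P_i$, and the scalar matrix $R_0$ commutes with $P_i$. Hence $V_i=\pi_i(R_i)^{1/2}R_0^{-1/2}P_i$ satisfies $V_i^*V_i=P_i$. It follows that $V_iV_i^*\le1$, which means that
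\[
\pi_i(R_i)^{-1}\ge R_0^{-1}P_i .
\]
By Lemma \ref{schur},
\[
\theta(T)=\pi_1(R_1)^{-1}+\pi_2(R_2)^{-1}-R_0^{-1}\ge R_0^{-1}(P_1+P_2-1)=0 .
\]
Positive matrices over $A_1+A_2$ are limits of positive invertible ones, so $\theta$ is completely positive. By Arveson's theorem \cite[Theorem 1.6.1]{BO}, it extends to a unital completely positive map $C^*_r(\Gamma)\to\bB(\cH)$. The extension sends the unitaries $\lambda(g)$, $g\in G_1\cup G_2$, to unitaries, so they lie in its multiplicative domain \cite[Proposition 1.5.7]{BO}. They generate $C^*_r(\Gamma)$, so the extension is a $*$-homomorphism.
\end{proof}

\begin{thm}\label{selfless}
If $G$ is infinite and has property \textup{(W)}, then $A=C^*_r(G)$ is selfless.
\end{thm}

\begin{proof}
Let $G_1,G_2$ be two copies of $G$, and let $\cU$ be a free ultrafilter on $\bN$. Represent $\bB(\ell^2G)^\cU\supset A^\cU$ faithfully and unitally on a Hilbert space. With the notation of Lemma \ref{projections}, put
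\[
\pi_1(a)=(a)_\cU,\qquad \pi_2(a)=(u_mau_m^*)_\cU,\qquad P_1=(p_m)_\cU,\qquad P_2=(p_m^\perp)_\cU .
\]
By that lemma, Proposition \ref{pingpong} applies. The resulting $*$-homomorphism $\theta$ maps $C^*_r(G_1*G_2)$ into $A^\cU$, because $\pi_1$ and $\pi_2$ take values there. It is the diagonal embedding on the first factor.

It remains to check that $\theta$ preserves the trace, since it is then injective by faithfulness of $\tau$. For $w\in G_1*G_2$, the element $\theta(\lambda(w))$ is represented by a sequence in $\lambda(G)$. So it either equals $1$ or has trace $0$. We exclude the first possibility for $w\neq e$ by the usual ping-pong argument.

As $|G|\ge3$, we may conjugate $w$ so that the first and last letters of its reduced form lie in the same factor $G_i$. Each letter from $G_j$ maps the range of $P_j$ into the range of $P_j^\perp$, so $P_i\theta(\lambda(w))P_i=0$. Moreover $P_i\ne0$, since otherwise $P_{3-i}=1$ and the unitary $\pi_{3-i}(\lambda(g))$ would vanish for $g\ne e$. Thus $\theta(\lambda(w))\ne1$.
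\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The group $\bF_n$ is ICC, and it has property (W) by Proposition \ref{free}. A group as in Theorem \ref{main2} is ICC by Lemma \ref{icc} below, so it has property (W) by Theorem \ref{geometry}. In both cases Theorems \ref{comparison} and \ref{selfless} apply.
\end{proof}

\appendix

\section{Infinite conjugacy classes}\label{app}

The following is part of \cite[Theorem 2.35]{DGO}. We include a proof so that no structure theory of acylindrically hyperbolic groups is needed.

\begin{lem}\label{icc}
An acylindrically hyperbolic group $G$ with no nontrivial finite normal subgroup is ICC.
\end{lem}

\begin{proof}
Fix an action as in the definition, and a point $o$. Three distinct limit points give three sequences $(x^i_m)_m$ in $Go$ and a constant $C$ such that $d(o,x_m^i)\to\infty$ and $(x^i_m|x^j_m)_o\le C$ for $i\ne j$. Let $K$ be the normal subgroup of elements with finitely many conjugates, and let $f\in K$.

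The numbers $d(go,fgo)=d(o,g^{-1}fgo)$, $g\in G$, are bounded. So we can fix $m$ with $(x^i_m|fx^i_m)_o>C+2\delta$ for $i=1,2,3$. By \eqref{hyp}, for any point $z$ at most one index $i$ satisfies $(x^i_m|z)_o>C+\delta$. Hence one of the three points $x=x_m^i$ satisfies both $(x|fo)_o\le C+\delta$ and $(x|f^{-1}o)_o\le C+\delta$. By \eqref{hyp} again,
\[
\min\{(x|fx)_o,(fx|fo)_o\}\le(x|fo)_o+\delta\le C+2\delta,
\]
so $(fx|fo)_o\le C+2\delta$. Therefore
\[
d(o,fo)=(fx|fo)_o+(x|f^{-1}o)_o\le2C+3\delta .
\]
As $K$ is normal, every element of $K$ moves every point of the unbounded set $Go$ by at most $2C+3\delta$. By acylindricity $K$ is finite, and hence trivial.
\end{proof}

\end{document}
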